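\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\X{\mathbb{X}}
\def\bR{\overline{\mathbb{R}}}
\def\bZ{\overline{\mathbb{Z}}}
\def\hM{\widehat{\mathbb{M}}}
\def\cC{\mathcal{C}}
\def\cX{\mathcal{X}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\dint{d_{\mathrm{int}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dgm}{dgm}

\begin{document}
\title{The exact range of the isometry theorem for filtered cospans}
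\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher's isometry theorem identifies the interleaving distance between two filtered cospans of finite type with the bottleneck distance between their persistence diagrams. We attach a persistence diagram, whose multiplicities may be arbitrary cardinals, to every filtered cospan, and prove stability with no finiteness hypothesis. We then determine exactly which filtered cospans satisfy the isometry theorem. They are those that can be approximated by cospans with orthogonal bases and whose homology satisfies an analogue of Kulikov's criterion for abelian $p$-groups. This class contains the singular cospan of every continuous function on a compact space whose two boundary sets are empty or are neighborhood deformation retracts. Examples show that neither of the two conditions is automatic, so the isometry theorem for all filtered cospans is false.
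\end{abstract}

\maketitle

\section{Introduction}

The isometry theorem of one-parameter persistence says that the interleaving distance between two persistence modules equals the bottleneck distance between their diagrams. It is normally stated under a hypothesis which ensures that the diagrams exist. One asks either that the modules be q-tame, meaning that the structure maps $M_s\to M_t$ have finite rank for $s<t$ \cite{CDGO}, or that they be direct sums of interval modules \cite{BL}, \cite{Bj}. The sublevel homology of a continuous function on a general compact space need not be q-tame, and it comes with no evident decomposition.

For interlevel persistence, Usher \cite{U} introduced filtered cospans, together with a functor $H_0\circ\cF$ from these to persistence modules indexed by the strip $\M$ of Bauer, Botnan and Fluhr \cite{BBF}. He defined diagrams for the ``admissible'' cospans, and proved an isometry theorem \cite[Theorem 1.10]{U} for those of finite type, whose diagrams are finite. He suggested that the finite-type hypothesis could be weakened. This paper finds out how far. We obtain:
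\begin{itemize}
\item[(i)] a persistence diagram for every filtered cospan, and a stability theorem for it with no hypotheses;
\item[(ii)] a proof that $H_0\circ\cF$ preserves interleaving distances between all cospans with orthogonal bases, in particular between the singular cospans of arbitrary continuous functions;
\item[(iii)] a necessary and sufficient condition for a filtered cospan to satisfy the isometry theorem, and examples that violate it.
\end{itemize}

\subsection{Cospans, modules and diagrams}\label{basics}

Fix a field $\kappa$, a number $\Lambda>0$, and an increasing homeomorphism $\varphi\co\bR\to[-\Lambda,\Lambda]$, where $\bR=[-\infty,\infty]$. All filtered cospans are $\Lambda$-bounded in the sense of \cite{U}. It is convenient to replace their filtration functions $\ell_{\uparrow}$ and $\ell^{\downarrow}$ by $\varphi^{-1}\circ\ell_{\uparrow}$ and $-\varphi^{-1}\circ\ell^{\downarrow}$, so that both filtrations ascend. A \textbf{filtered cospan} $\cC$ is then a diagram of chain complexes over $\kappa$
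\[ C^1\xrightarrow{\ \psi^1\ }D\xleftarrow{\ \psi^2\ }C^2 \]
in which each nonzero $c\in C^i$ has a real level $\ell(c)$, and the sets $C^i_{\leq t}=\{c\mid\ell(c)\leq t\}$ are subcomplexes. (We put $\ell(0)=-\infty$.) A morphism to $\cX=(X^1\xrightarrow{\phi^1}Y\xleftarrow{\phi^2}X^2)$ in the category $\mathsf{HCO}^{\Lambda}(\kappa)$ is represented by a tuple $(\alpha^1,\alpha^2,\alpha,K^1,K^2)$. Here the $\alpha^i\co C^i\to X^i$ are filtered chain maps, $\alpha\co D\to Y$ is a chain map, and $K^i$ is a homotopy between $\phi^i\alpha^i$ and $\alpha\psi^i$. Lowering all levels by $\ep$ defines a flow $\mathcal{T}_{\ep}$, whose interleaving distance we call $\dint$. We write $d_{\M}(\cC,\cX)$ for the interleaving distance between $H_0\cF(\cC)$ and $H_0\cF(\cX)$ with respect to the flow on $\M$ from \cite[Section 8.1]{U}. The facts about these constructions that we need are listed in Section \ref{recall}.

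\begin{dfn}
A basis $\{e\}$ of $C^i_k$ is \textbf{orthogonal} if $\ell(\sum c_ee)=\max\{\ell(e)\mid c_e\neq0\}$ for all coefficients $c_e$. A filtered cospan is \textbf{free} if every $C^i_k$ has an orthogonal basis, and \textbf{approximately free} if it is a $\dint$-limit of free cospans.
\end{dfn}

Singular cospans are free, as the singular simplices form orthogonal bases. Admissible cospans are free by \cite[Proposition 3.9]{U}.

\begin{dfn}
A \textbf{cospan module} $M$ consists of two $\R$-indexed persistence modules $M^1,M^2$, a vector space $V$, and maps $M^i_t\to V$ compatible with the structure maps. No dimension is assumed finite. We adjoin three indices, with $-\infty<t<\omega<\infty$ for $t\in\R$, by setting
\[ M^i_{-\infty}=\varprojlim_t M^i_t,\qquad M^i_{\omega}=\varinjlim_t M^i_t,\qquad M^i_{\infty}=V. \]
Adding a real number to one of these three indices does not change it. For $s\leq t$, let $M^i_{s,t}$ be the image of $M^i_s\to M^i_t$. For $a\in\bR$ put $F_a=M^1_{a,\infty}$ and $G_a=M^2_{a,\infty}$; these are subspaces of $V$.
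\end{dfn}

The shift $M[\ep]$ has $M[\ep]^i_t=M^i_{t+\ep}$ and the same $V$. This gives the usual notion of $\ep$-interleaving, and a distance $d_I$. An interleaving induces mutually inverse isomorphisms at each of the indices $-\infty,\omega,\infty$. A filtered cospan $\cC$ has, for each $k\in\Z$, a cospan module $H_k(\cC)$, with $M^i_t=H_k(C^i_{\leq t})$ and $V=H_k(D)$.

An \textbf{exhaustion} of a vector space is an increasing sequence of subspaces whose union is the whole space.

\begin{dfn}\label{tamedef}
A cospan module $M$ is \textbf{$\sigma$-tame} if the following hold for every $\delta>0$.
\begin{itemize}
\item[(T1)] For $i=1,2$ and each $t\in\R\cup\{\omega,\infty\}$, there are an exhaustion $(E_n)$ of $M^i_t$ and real numbers $s_n<t$ such that the map $M^i_t\to M^i_{t+\delta}$ sends $E_n\cap M^i_{s_n,t}$ into $M^i_{-\infty,t+\delta}$.
\item[(T2)] There are an exhaustion $(V_n)$ of $V$ and real numbers $s_n$ such that, for all $n$ and all $t\in[-\infty,\infty)$,
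\[ V_n\cap(F_{s_n}+G_t)\subset F_{-\infty}+G_{t+\delta},\qquad V_n\cap(F_t+G_{s_n})\subset F_{t+\delta}+G_{-\infty}. \]
\end{itemize}
A filtered cospan $\cC$ is $\sigma$-tame if every $H_k(\cC)$ is.
\end{dfn}

This condition concerns only the behavior of $M$ as the parameter tends to $-\infty$. For example, suppose that
\begin{equation}\label{ml}
\text{for $i=1,2$ and each real $t$ there is a real $s<t$ with }M^i_{s,t}=M^i_{-\infty,t}.
\end{equation}
The same then holds for $t=\omega,\infty$, and $M$ is $\sigma$-tame via the constant exhaustions. Condition (\ref{ml}) holds whenever $M^i_t=0$ for $t\ll0$, however wild $M$ is otherwise. It also holds when $M^1$ and $M^2$ are q-tame, since the images $M^i_{s,t}$ then stabilize as $s\to-\infty$ and the stable images form a surjective inverse system.

Diagrams will lie in $\hM=\Omega\times\Z$, where $\Omega=\Omega^0\sqcup\Omega^1\sqcup\Omega^2$ with
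\[ \Omega^0=\bR\times\bR,\qquad \Omega^1=\Omega^2=\{(a,b)\in\bR\times\bR\mid a<b\}. \]
Each piece $\Omega^j\times\{k\}$ carries the $\ell^{\infty}$ distance, an infinite coordinate being at distance $0$ from itself and $\infty$ from every other value. Distinct pieces are infinitely far apart. A point $(a,b)$ of $\Omega^1$ or $\Omega^2$ with $a,b$ real is at distance $(b-a)/2$ from the diagonal, and all other points are infinitely far from it. Multisets may have any cardinality. An \textbf{$\ep$-matching} between two multisets is a partial bijection that moves points by at most $\ep$ and leaves unmatched only points within $\ep$ of the diagonal. The infimum of such $\ep$ is the bottleneck distance $d_B$.

A point $x=(a,b)\in\Omega$ determines a cospan module $I(x)$. If $x\in\Omega^i$ with $i=1,2$, then $I(x)^i_t=\kappa$ for real $t$ with $a\leq t<b$. If $x\in\Omega^0$, then $I(x)^1_t=\kappa$ for real $t\geq a$, $I(x)^2_t=\kappa$ for real $t\geq b$, and $V=\kappa$. All other spaces are zero, and maps between copies of $\kappa$ are identities. We put $I(\Gamma)=\bigoplus_{x\in\Gamma}I(x)$ for a multiset $\Gamma$ in $\Omega$, and call such modules \textbf{decomposable}.

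These modules are realized by free cospans. Fix $k\in\Z$. For real $a$, let $R_a$ be the complex with one generator $u_0$, of degree $k$ and level $a$. Let $R_{\infty}=0$. Let $R_{-\infty}$ have generators $u_n$ of degree $k$ and $v_n$ of degree $k+1$ for $n\geq0$, both of level $c-n$ for some real $c$, with $\partial v_n=u_n-u_{n+1}$. For $x=(a,b)\in\Omega^0$, let $\cE(x,k)$ be $R_a\to\kappa\leftarrow R_b$, where $\kappa$ lies in degree $k$ and $u_n\mapsto1$. For $x=(a,b)\in\Omega^i$ with $i=1,2$, the only nonzero complex of $\cE(x,k)$ is $C^i$. It is $R_a$ (taking $c<b$), with an extra generator of level $b$ and boundary $u_0$ if $b<\infty$. In every case the homology of $\cE(x,k)$ is $I(x)$, in degree $k$. For a multiset $\Gamma$ in $\hM$, let $\cE(\Gamma)$ be the direct sum of the corresponding cospans.

When neither coordinate of $x$ is $-\infty$, the $\cE(x,k)$ are exactly the standard elementary summands of \cite[Definition 3.22]{U}. For $a,b\in\R$ the dictionary is:
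\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccc}
 & $(a,b)$ & $(a,\infty)$ & $(\infty,b)$ & $(\infty,\infty)$\\ \hline
$\Omega^0$ & $(>_{\varphi(a)}^{\varphi(-b)})_k$ & $(\nearrow_{\varphi(a)})_k$ & $(\searrow^{\varphi(-b)})_k$ & $\square_k$\\
$\Omega^1$ & $(\uparrow_{\varphi(a)}^{\varphi(b)})_k$ & $(\uparrow_{\varphi(a)}^{\infty})_k$ & & \\
$\Omega^2$ & $(\downarrow^{\varphi(-a)}_{\varphi(-b)})_k$ & $(\downarrow^{\varphi(-a)}_{-\infty})_k$ & &
\end{tabular}
\end{center}
Thus \cite[Proposition 6.8]{U} identifies these points of $\hM$ with $\M\setminus\partial\M$. On each of the eight kinds of region the flow on $\M$ becomes diagonal translation, and distinct regions are infinitely far apart by \cite[Proposition 8.5]{U}. So $d_B$ restricts to the bottleneck distance of \cite{U}. The remaining points of $\hM$ record classes born at $-\infty$, which occur already for the function $\varphi|_{\R}$ on $\R$. By \cite[Corollary 3.23]{U}, an admissible cospan is isomorphic to $\cE(\Gamma)$, where $\Gamma$ is its diagram in the sense of \cite{U}.

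\subsection{The main theorems}

\begin{theorem}\label{main}
Every filtered cospan $\cC$ has a persistence diagram $\cD(\cC)$. This is a multiset in $\hM$, defined up to bottleneck distance zero, and $d_B(\cD(\cE(\Gamma)),\Gamma)=0$ for all $\Gamma$. For all filtered cospans $\cC$ and $\cX$,
\begin{equation}\label{chain}
d_B(\cD(\cC),\cD(\cX))\ \leq\ d_{\M}(\cC,\cX)\ \leq\ \dint(\cC,\cX).
\end{equation}
The first inequality is an equality if $\cC$ and $\cX$ are $\sigma$-tame. The second is an equality if they are approximately free.
\end{theorem}

Cospans of finite type are $\sigma$-tame and isomorphic to free ones, so this contains \cite[Theorem 1.10]{U}. The ambiguity in $\cD(\cC)$ can be removed by passing to a cardinal-valued multiplicity function (Proposition \ref{mult}). The next theorem shows that no other definition of the diagram would extend the isometry theorem to any further cospan.

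\begin{theorem}\label{sharp}
For a filtered cospan $\cC$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cC$ is $\sigma$-tame and approximately free;
\item[(b)] $\dint(\cC,\cE(\cD(\cC)))=0$;
\item[(c)] there is a multiset $\Gamma$ in $\hM$ such that $d_B(\Gamma,\Gamma')=\dint(\cC,\cE(\Gamma'))$ for all multisets $\Gamma'$ in $\hM$.
\end{itemize}
The equivalence also holds if $\dint$ is replaced by $d_{\M}$ and ``approximately free'' is deleted. In either case, $\Gamma$ lies in $\M\setminus\partial\M$ if and only if $\varprojlim_tH_k(C^i_{\leq t})=0$ for all $i$ and $k$.
\end{theorem}

For a continuous $f\co\X\to[-\Lambda,\Lambda]$, put $\partial^{\pm}\X=f^{-1}(\pm\Lambda)$ and let $\mathcal{S}(f)$ be the pinned singular filtered cospan of \cite[Example 1.7]{U}. Its homology modules consist of the spaces
\[ H_k(\{f\leq\varphi(t)\},\partial^-\X),\qquad H_k(\{f\geq\varphi(-t)\},\partial^+\X),\qquad H_k(\X,\partial^-\X\cup\partial^+\X). \]

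\begin{cor}\label{functions}
Let $f,g\co\X\to[-\Lambda,\Lambda]$ be continuous functions on any space, with the same sets $\partial^{\pm}\X$, and let $\cC=\mathcal{S}(f)$ and $\cX=\mathcal{S}(g)$. Then
\[ d_B(\cD(\cC),\cD(\cX))\leq d_{\M}(\cC,\cX)=\dint(\cC,\cX)\leq\sup_{\X\setminus(\partial^-\X\cup\partial^+\X)}|\varphi^{-1}f-\varphi^{-1}g|. \]
Suppose in addition that $\X$ is compact and each of $\partial^{\pm}\X$ is empty or a strong deformation retract of an open neighborhood, or else that $f$ and $g$ take values in a compact subset of $(-\Lambda,\Lambda)$. Then both diagrams lie in $\M\setminus\partial\M$, and the first inequality is an equality.
\end{cor}

These three statements are proved in Section \ref{proofsect}.

\subsection{Organization of the rest of the paper, and further discussion}

Section \ref{diagsect} constructs the diagram of an arbitrary cospan module and proves its stability. Section \ref{decompsect} shows that the $\sigma$-tame modules are precisely the limits of decomposable ones. Section \ref{chainsect} compares modules with chain-level cospans, and Section \ref{proofsect} assembles the results. Section \ref{exsect} contains the counterexamples, one of which is a coordinate function on a compact subset of the plane.

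Outside \cite{U}, the closest isometry theorems are those of Bjerkevik \cite{Bj} for block decomposable modules, which sharpened \cite{BoL}, and of Berkouk and Ginot \cite{BG} for constructible sheaves on $\R$. An earlier arXiv version of \cite{Bj} allows decomposable modules that are not pointwise finite-dimensional. Stability for modules that are \emph{given} as direct sums of intervals should therefore be credited to Bjerkevik, as should the use of Hall's theorem in this subject. Chazal, de Silva, Glisse and Oudot \cite{CDGO} treat q-tame modules (see \cite{Moy} for a recent proof), and also general modules on the part of the plane where their rectangle measure is finite. What is new here, to our knowledge, is a diagram and a matching with no restriction at all, together with the exact criterion for isometry. The criterion appears to be new even for ordinary persistence modules (Corollary \ref{oneparam}).

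Several other ideas are borrowed. In Proposition \ref{discstab} we factor an interleaving map through its image, following Bauer and Lesnick \cite{BL}. Lemma \ref{complete} is a completeness statement of the kind found in \cite{BV} and \cite{CGGMV}. Definition \ref{tamedef} is modeled on Kulikov's criterion \cite[Theorem 17.1]{Fu}, according to which an abelian $p$-group is a direct sum of cyclic groups if and only if it is an increasing union of a sequence of subgroups, each with bounded heights of nonzero elements. Step 3 in the proof of Theorem \ref{kulikov} adapts its proof; compare Webb's decomposition of graded modules that are bounded below \cite{Webb}. The reduction to countable dimension in Proposition \ref{twofilt} is in the style of Kaplansky \cite{Ka}. Finally, Theorem \ref{formal} is a cospan version of \cite[Theorem 3.3]{KNWY}, which treats a single persistent complex and is likewise proved by discretization and formality.

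\section{Persistence diagrams without tameness}\label{diagsect}

\subsection{Filtrations and their spectra}

A \textbf{filtration} of a vector space $E$ is an increasing family of subspaces $(F_a)_{a\in\bR}$ with $F_{\infty}=E$. Put $F_{<a}=\sum_{s<a}F_s$, so that $F_{<-\infty}=0$. The \textbf{spectrum} $\Sp(F)$ is the multiset in $\bR$ in which $a$ has multiplicity $\dim(F_a/F_{<a})$. A filtration or cospan module is \textbf{$\delta$-discrete} if its structure maps are isomorphisms within each interval $[m\delta,(m+1)\delta)$, $m\in\Z$. We describe such objects by their values on $\delta\Z\cup\{\pm\infty\}$.

We use two classical results. M.~Hall's theorem \cite{Ha} states that a family of finite sets, of any cardinality, has distinct representatives if every $n$ of the sets together contain at least $n$ elements. The Schr\"oder--Bernstein theorem, with its usual proof, turns injections $f\co A\to B$ and $g\co B\to A$ into a bijection that pairs $a$ with $b$ only if $b=f(a)$ or $a=g(b)$.

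\begin{lemma}\label{onefilt}
Let $F,F'$ be $\delta$-discrete filtrations of $E$, and let $p,q\geq0$ be multiples of $\delta$. Suppose that $F_a\subset F'_{a+q}$ and $F'_a\subset F_{a+p}$ for all $a\in\bR$. Then there is a bijection $a\mapsto a'$ from $\Sp(F)$ to $\Sp(F')$ with $a-p\leq a'\leq a+q$.
\end{lemma}

\begin{proof}
We have $F_{-\infty}=F'_{-\infty}$ and $F_{<\infty}=F'_{<\infty}$, so the multiplicities of $\pm\infty$ agree. The real points of both spectra lie in $\delta\Z$. For $u\leq v$ in $\delta\Z$, the inclusions $F'_{u-p-\delta}\subset F_{u-\delta}\subset F_v\subset F'_{v+q}$ give the inequality of cardinals
\begin{equation}\label{count}
\#(\Sp(F)\cap[u,v])\leq\#(\Sp(F')\cap[u-p,v+q]).
\end{equation}
Call $[a-p,a+q]$ the window of $a\in\delta\Z$. If this window contains infinitely many points of $\Sp(F')$, let $c(a)$ be a value in it of largest multiplicity. That multiplicity is infinite, and by (\ref{count}) it is at least the multiplicity of $a$ in $\Sp(F)$. Only finitely many values $a$ share a given $c(a)$, so all their copies can be injected into the copies of $c(a)$.

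Each remaining real point of $\Sp(F)$ has finitely many points of $\Sp(F')$ in its window, and none of these has been used. Take a finite set $A$ of remaining points. Each component of the union of their windows has the form $[u-p,v+q]$, and the points of $A$ whose windows lie in that component belong to $[u,v]$. Summing (\ref{count}) over the components verifies Hall's condition. We obtain an injection $\Sp(F)\to\Sp(F')$ with the required displacements. By symmetry there is one in the other direction, and Schr\"oder--Bernstein finishes the proof.
\end{proof}

\subsection{Discrete modules}

Let $M$ be a $\delta$-discrete cospan module. We define a multiset $\dgm(M)$ in $\Omega$ by formulas that do not involve $\delta$. A point $(a,b)\in\Omega^0$ has multiplicity
\begin{equation}\label{mu0}
\dim\frac{F_a\cap G_b}{F_{<a}\cap G_b+F_a\cap G_{<b}}.
\end{equation}
This is the multiplicity of $a$ in the spectrum of the filtration that $F$ induces on $G_b/G_{<b}$, and also that of $b$ in the spectrum of the filtration that $G$ induces on $F_a/F_{<a}$.

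For $i=1,2$ we suppress the superscript and write $Z_{a,b}=\ker(M_a\to M_b)$, $Z_{a,<b}=\sum_{a\leq s<b}Z_{a,s}$, and $J_a=\sum_{s<a}M_{s,a}$, with $s$ ranging over $\bR$. A point $(a,b)\in\Omega^i$ has multiplicity
\begin{equation}\label{mui}
\dim\frac{Z_{a,b}+J_a}{Z_{a,<b}+J_a}=\dim\frac{Z_{a,b}}{Z_{a,<b}+J_a\cap Z_{a,b}}.
\end{equation}
This vanishes unless $a,b\in\delta\Z\cup\{\pm\infty\}$. Put $b^-=b-\delta$ if $b\in\delta\Z$, put $b^-=\omega$ if $b=\infty$, and let $S_b=\ker(M_{b^-}\to M_b)$. The map $Z_{a,b}\to S_b\cap M_{a,b^-}$ is onto with kernel $Z_{a,<b}$. Hence (\ref{mui}) equals
\begin{equation}\label{socle}
\dim\frac{S_b\cap M_{a,b^-}}{\sum_{s<a}S_b\cap M_{s,b^-}}.
\end{equation}

Suppose $M=I(\Gamma)$, with all real coordinates of $\Gamma$ in $\delta\Z$. Then every space in (\ref{mu0}) and (\ref{socle}) is spanned by generators of summands. This includes the case $a=-\infty$, because an element of the inverse limit has zero component in each summand that vanishes for $t\ll0$. Counting generators gives
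\begin{equation}\label{dgmdec}
\dgm(I(\Gamma))=\Gamma.
\end{equation}

\begin{prop}\label{discstab}
If $M$ and $N$ are $\delta$-discrete and $\ep$-interleaved, with $\ep\in\delta\Z$, then there is an $\ep$-matching between $\dgm(M)$ and $\dgm(N)$.
\end{prop}

\begin{proof}
Let $f\co M\to N[\ep]$ and $g\co N\to M[\ep]$ be the interleaving. Use it to identify $M$ with $N$ at the indices $-\infty,\omega,\infty$.

\emph{Points of $\Omega^0$.} The space $V$ carries filtrations $F,G$ from $M$ and $F',G'$ from $N$. Apply Lemma \ref{onefilt}, with $p=q=\ep$, to the filtrations induced by $F$ and $F'$ on each $G_b/G_{<b}$. This matches the multisets (\ref{mu0}) of $(F,G)$ and $(F',G)$ bijectively, fixing $b$ and moving $a$ by at most $\ep$. Similarly we match those of $(F',G)$ and $(F',G')$, fixing $a$ and moving $b$ by at most $\ep$. The composite moves each point by at most $\ep$.

\emph{Points of $\Omega^i$ with an infinite coordinate.} The points $(-\infty,b)$ form the spectrum of the filtration $b\mapsto Z_{-\infty,b}$ of $Z_{-\infty,\infty}$. By (\ref{socle}), the points $(a,\infty)$ with $a$ real form the real part of the spectrum of the filtration $a\mapsto S_{\infty}\cap M_{a,\omega}$ of $S_{\infty}$. In both cases Lemma \ref{onefilt}, with $p=q=\ep$, applies to the filtrations coming from $M$ and from $N$.

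\emph{Points of $\Omega^i$ with real coordinates.} Call these points bars. Put $N'=N[\ep]$ and $Y=f(M)\subset N'$. The filtrations used below are taken to be zero at $-\infty$, and we use only the real parts of their spectra.

Fix $a\in\delta\Z$. Filter $M_a/J_a$ in two ways: for $b\geq a$, by the image of $\ker(M_a\to M_b)$ and by the image of $\ker(M_a\to Y_b)$, and for $b<a$ by zero. Since $M\to Y$ is onto, (\ref{mui}) shows that the first spectrum lists the bars of $M$ starting at $a$, and the second lists the bars of $Y$ starting at $a$, together with some copies of the value $a$. Applying $g$ shows that
\[ \ker(M_a\to M_b)\subset\ker(M_a\to Y_b)\subset\ker(M_a\to M_{b+2\ep}). \]
So Lemma \ref{onefilt} pairs each bar $(a,b)$ of $M$ with a bar $(a,b')$ of $Y$, or with a degenerate pair having $b'=a$, where $b-2\ep\leq b'\leq b$. Every bar of $Y$ is used exactly once.

Next fix $b'\in\delta\Z$ and let $S=\ker(N'_{b'-\delta}\to N'_{b'})$. Filter $S$ by $S\cap N'_{a,b'-\delta}$ and by $S\cap Y_{a,b'-\delta}$ for $a<b'$, and by $S$ itself for $a\geq b'$. By (\ref{socle}), the first spectrum lists the bars of $N'$ ending at $b'$, and the second lists the bars of $Y$ ending at $b'$, together with some copies of the value $b'$. We have $Y_a\subset N'_a$, and the map $N'_a\to N'_{a+2\ep}$ equals $fg$ and so lands in $Y_{a+2\ep}$. Lemma \ref{onefilt} therefore pairs each bar $(a',b')$ of $N'$ with a bar $(a,b')$ of $Y$, or with a degenerate pair having $a=b'$, where $a'\leq a\leq a'+2\ep$. Again every bar of $Y$ is used exactly once.

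Composing, we match $(a,b)$ with the bar $(a'+\ep,b'+\ep)$ of $N$, which is within $\ep$ of it. The bars left over are those paired with degenerate pairs, and these have length at most $2\ep$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{complete}
Let $\Gamma_1,\Gamma_2,\ldots$ be multisets in $\Omega$, with an $\ep_n$-matching between $\Gamma_n$ and $\Gamma_{n+1}$ for each $n$. Suppose that $r_n=\sum_{m\geq n}\ep_m$ is finite. Then there is a multiset $\Gamma$ with $d_B(\Gamma_n,\Gamma)\leq r_n$ for all $n$.
\end{lemma}

\begin{proof}
The matchings partition $\bigsqcup_n\Gamma_n$ into maximal chains of successively matched points. Each infinite chain is Cauchy, and so converges to a point of $\Omega$ or of the diagonal. Let $\Gamma$ contain one point for each chain that converges in $\Omega$, namely its limit. Match a point of $\Gamma_n$ with the point of $\Gamma$ given by its chain, if there is one; this moves it by at most $r_n$. If there is none, the chain either converges to the diagonal or ends at some stage $m\geq n$ within $\ep_m$ of it. In both cases the point is within $r_n$ of the diagonal. An unmatched point of $\Gamma$ comes from a chain that begins at some stage $m+1>n$, within $\ep_m$ of the diagonal. So that point is within $r_m\leq r_n$ of the diagonal.
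\end{proof}

For any cospan module $M$, let $M^{(\delta)}$ be the $\delta$-discrete module whose value at $t\in\R$ is the value of $M$ at $\delta\lfloor t/\delta\rfloor$, with the same $V$. It is $\delta$-interleaved with $M$, and it has the same values as $M$ at $-\infty$ and $\omega$. The modules $M^{(\delta)}=(M^{(\delta/2)})^{(\delta)}$ and $M^{(\delta/2)}$ are $\frac{\delta}{2}$-discrete and $\delta$-interleaved, so their diagrams are $\delta$-matched by Proposition \ref{discstab}. Lemma \ref{complete} now justifies the following.

\begin{dfn}
The \textbf{persistence diagram} $\cD(M)$ of a cospan module is a $d_B$-limit of the multisets $\dgm(M^{(2^{-n})})$. The persistence diagram of a filtered cospan is $\cD(\cC)=\bigsqcup_k\cD(H_k(\cC))\times\{k\}$.
\end{dfn}

\begin{theorem}\label{stab}
For all cospan modules $M,N$ and all multisets $\Gamma,\Gamma'$ in $\Omega$:
\begin{itemize}
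\item[(i)] $d_B(\cD(M),\cD(N))\leq d_I(M,N)$;
\item[(ii)] $d_B(\cD(I(\Gamma)),\Gamma)=0$;
\item[(iii)] $d_I(I(\Gamma),I(\Gamma'))=d_B(\Gamma,\Gamma')$.
\end{itemize}
\end{theorem}

\begin{proof}
If $M$ and $N$ are $\ep$-interleaved, then $M^{(\delta)}$ and $N^{(\delta)}$ are $\ep'$-interleaved for some $\ep'\in\delta\Z$ with $\ep'\leq\ep+3\delta$. Apply Proposition \ref{discstab} and let $\delta=2^{-n}\to0$ to get (i).

We have $I(\Gamma)^{(\delta)}=I(\Gamma_{\delta})$, where $\Gamma_{\delta}$ is obtained by rounding real coordinates up to $\delta\Z$ and discarding the points of $\Omega^1\sqcup\Omega^2$ that land on the diagonal. Since $d_B(\Gamma_{\delta},\Gamma)\leq\delta$, (ii) follows from (\ref{dgmdec}).

If $x$ is within $\ep$ of $x'$, then $I(x)$ is $\ep$-interleaved with $I(x')$. If $x$ is within $\ep$ of the diagonal, then $I(x)$ is $\ep$-interleaved with $0$. Taking direct sums gives ``$\leq$'' in (iii), and ``$\geq$'' follows from (i) and (ii).
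\end{proof}

The next result, which is not needed later, describes the diagram in canonical terms. For a multiset $\Gamma$ in $\Omega$ and $x\in\Omega$, let $m_{\Gamma}(x)$ be the least cardinal of the form $\#(\Gamma\cap B(x,r))$, where $B(x,r)$ is an open ball of radius $r>0$.

\begin{prop}\label{mult}
We have $d_B(\Gamma,\Gamma')=0$ if and only if $m_{\Gamma}=m_{\Gamma'}$.
\end{prop}

\begin{proof}
For small $r$, an $r$-matching injects $\Gamma\cap B(x,r)$ into $\Gamma'\cap B(x,2r)$. This and symmetry prove the forward implication.

Conversely, suppose $m_{\Gamma}=m_{\Gamma'}=m$, and fix $\ep>0$. Each $x$ with $m(x)$ infinite is the center of an open ball of diameter less than $\ep$ that contains exactly $m(x)$ points of each multiset. Since $\Omega$ is second countable, countably many of these balls $U_j$ cover all such $x$. Outside $\bigcup_jU_j$ the finite number $m(x)$ is the multiplicity of $x$ in both multisets, and there we match by the identity.

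Let $\lambda_j=\#(\Gamma'\cap U_j)$. Choose a new element of $\Gamma'\cap U_j$ for each pair $(\beta,j)$ with $\beta<\lambda_j$ an ordinal. Treat first the pairs with $\beta$ finite, in a single sequence, and then the others in lexicographic order. This is possible because $(\beta,j)$ has fewer than $\lambda_j$ predecessors. We get disjoint subsets $\Gamma'_j\subset\Gamma'\cap U_j$ of cardinality $\lambda_j$. Inject the points of $\Gamma$ in $U_j\setminus\bigcup_{j'<j}U_{j'}$ into $\Gamma'_j$. Together with the symmetric construction and Schr\"oder--Bernstein, this gives an $\ep$-matching.
\end{proof}

\section{Direct sum decompositions}\label{decompsect}

\subsection{Pairs of filtrations}

In this subsection filtrations are indexed by $\bZ=\Z\cup\{\pm\infty\}$. A basis of $E$ is \textbf{adapted} to filtrations $F,G$ if its elements $e$ carry labels $(a_e,b_e)$ such that each $F_a$ is spanned by the $e$ with $a_e\leq a$, and each $G_b$ by the $e$ with $b_e\leq b$.

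If the index set is replaced by a well-ordered subset containing $\infty$, an adapted basis always exists (compare \cite[Proposition 3.20]{U}). To see this, give the label $(a,b)$ to a set of vectors in $F_a\cap G_b$ that projects to a basis of the quotient in (\ref{mu0}). By well-founded induction, the vectors with labels at most $(a,b)$ span $F_a\cap G_b$. Given a nontrivial relation among the vectors, take the largest $b$ that occurs, and the largest $a$ that occurs with it. The part of the relation labeled $(a,b)$ then lies in
\[ F_a\cap(F_{<a}\cap G_b+G_{<b})=F_{<a}\cap G_b+F_a\cap G_{<b}, \]
a contradiction. For the index set $\bZ$ a hypothesis is needed.

\begin{prop}\label{twofilt}
Let $F,G$ be filtrations of $E$. Let $\mathfrak{F}$ consist of $0$ and the $F_a$, and let $\mathfrak{G}$ consist of $0$ and the $G_b$. Suppose that there are an exhaustion $(E_n)$ of $E$ and integers $s_n$ such that
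\begin{equation}\label{hyp}
E_n\cap(F_{s_n}+B)\subset F_{-\infty}+B,\qquad E_n\cap(A+G_{s_n})\subset A+G_{-\infty}
\end{equation}
for all $n$, all $A\in\mathfrak{F}$ and all $B\in\mathfrak{G}$. Then $E$ has an adapted basis.
\end{prop}

\begin{proof}
\emph{Step 1: splitting off one vector.} We show that any $v\in E$ lies in a finite-dimensional subspace $U$ that has an adapted basis and has a complement $U'$ such that every $F_a$ and $G_b$ is the sum of its intersections with $U$ and $U'$.

Choose $n$ with $v\in E_n$ and put $s=s_n$. Restrict both filtrations to the well-ordered index set $\{-\infty,s,s+1,\ldots,\infty\}$. Among the bases adapted to the restricted filtrations, choose one for which the support of $v$ is as small as possible. Suppose that $e\neq e'$ lie in the support and the label of $e'$ is at most that of $e$ in both coordinates. Replacing $e$ by a suitable $e+ce'$ would keep the basis adapted and shrink the support. So the labels in the support are pairwise incomparable.

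Suppose that some $e$ in the support has $a_e=s$. Every other $e'$ in the support then has $a_{e'}=-\infty$ or $b_{e'}<b_e$. Let $B=G_b$, where $b$ is the largest $b_{e'}$ that is less than $b_e$, or let $B=0$ if there is none. Then $v\in F_s+B$, and so $v\in F_{-\infty}+B$ by (\ref{hyp}). This is impossible, because $F_{-\infty}+B$ is spanned by basis vectors other than $e$. Hence no $e$ in the support has $a_e=s$, and likewise none has $b_e=s$.

Let $U$ be the span of the support and $U'$ the span of the other basis vectors. The required splitting is clear at the retained indices. For an integer $a<s$, the $U$-component of an element of $F_a$ lies in $U\cap F_s=U\cap F_{-\infty}\subset F_a$. So $F_a$ splits too, and $U\cap F_a=U\cap F_{-\infty}$. The same holds for $G$, and the support is an adapted basis of $U$.

\emph{Step 2: countable dimension.} The subspace $U'$ inherits (\ref{hyp}). If $E$ is spanned by $v_1,v_2,\ldots$, apply Step 1 to $v_1$, then to the $U'$-component of $v_2$ inside $U'$, and so on. The resulting finite-dimensional subspaces have direct sum $E$, and the union of their bases is adapted.

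\emph{Step 3: arbitrary dimension.} Call a subspace $W$ \emph{pure} if
\[ W\cap(C+A+B)=W\cap C+W\cap A+W\cap B \]
whenever $A\in\mathfrak{F}$, $B\in\mathfrak{G}$, and $C$ is $0$ or some $E_n$. Unions of chains of pure subspaces are pure. A pure subspace, with the induced filtrations and exhaustion, inherits (\ref{hyp}).

Every vector lies in a pure subspace of countable dimension. Indeed, given a subspace $W_j$ of countable dimension, consider each of the countably many triples $(C,A,B)$, and write each element of a basis of $W_j\cap(C+A+B)$ as a sum of three terms from $C$, $A$ and $B$. Adjoin all these terms to $W_j$ to form $W_{j+1}$. Then $\bigcup_jW_j$ is pure.

By Zorn's lemma there is a maximal labeled set $\mathcal{B}$ that is an adapted basis of a pure subspace $W$. Suppose that $W\neq E$, and denote images in $E/W$ by bars. We claim that $\bar{E}$ satisfies (\ref{hyp}). Let $v\in E_n$ satisfy $\bar{v}\in\bar{F}_{s_n}+\bar{B}$. Then some $w\in W$ has $v-w\in F_{s_n}+B$. As $w\in E_n+F_{s_n}+B$, purity gives $v'\in W\cap E_n$ with $w-v'\in F_{s_n}+B$. Therefore
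\[ v-v'\in E_n\cap(F_{s_n}+B)\subset F_{-\infty}+B, \]
and so $\bar{v}\in\bar{F}_{-\infty}+\bar{B}$. The second inclusion in (\ref{hyp}) is symmetric.

Choose a nonzero pure subspace $\bar{W}'\subset\bar{E}$ of countable dimension, and let $W'$ be its preimage. Then $W'$ is pure. For if $w'\in W'\cap(C+A+B)$, we may decompose $\bar{w}'$ inside $\bar{W}'$, lift the three terms to $C$, $A$ and $B$, and apply the purity of $W$ to the difference between $w'$ and the sum of the lifts.

By Step 2, $\bar{W}'$ has an adapted basis. A basis vector with label $(a,b)$ has lifts $x\in F_a$ and $y\in G_b$. By purity $x-y=x'+y'$ with $x'\in W\cap F_a$ and $y'\in W\cap G_b$, so $x-x'=y+y'$ is a lift in $F_a\cap G_b$. Adjoin these lifts to $\mathcal{B}$. Any element of $W'\cap F_a$ differs from an element of $W\cap F_a$ by a combination of lifts with first label at most $a$, and similarly for $G_b$. So we have an adapted basis of $W'$, contradicting maximality.
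\end{proof}

Taking $G_{-\infty}=E$ gives the case of one filtration.

\begin{cor}\label{single}
If $E$ has an exhaustion $(E_n)$ with $E_n\cap F_{s_n}\subset F_{-\infty}$ for some integers $s_n$, then $E$ has a basis adapted to $F$.
\end{cor}

The following lemma will remove the error $\delta$ from Definition \ref{tamedef}.

\begin{lemma}\label{saturate}
Let $(E_n)$ be an exhaustion of $E$, let $Y_1\supset Y_2\supset\cdots$ be subspaces, and put $\Sigma=\sum_nE_n\cap Y_n$. Then $\bigcap_nY_n\subset\Sigma$, and $E_n\cap(Y_n+\Sigma)\subset\Sigma$ for all $n$.
\end{lemma}

\begin{proof}
The first assertion holds because the $E_n$ exhaust $E$. Separating the terms of index at most $n$ from the rest gives $\Sigma\subset(\Sigma\cap E_n)+Y_n$. So any $v\in E_n\cap(Y_n+\Sigma)$ is $y+z$ with $y\in Y_n$ and $z\in\Sigma\cap E_n$. Then $y\in E_n\cap Y_n\subset\Sigma$.
\end{proof}

\subsection{Cospan modules}

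\begin{theorem}\label{kulikov}
For a cospan module $M$ the following are equivalent:
\begin{itemize}
\item[(a)] $M$ is $\sigma$-tame;
\item[(b)] $M$ is a $d_I$-limit of decomposable modules;
\item[(c)] $d_I(M,I(\cD(M)))=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (c) implies (b). If $d_I(M,I(\Gamma))\leq\eta$, then Theorem \ref{stab} gives
\[ d_I(I(\Gamma),I(\cD(M)))=d_B(\Gamma,\cD(M))\leq\eta, \]
so $d_I(M,I(\cD(M)))\leq2\eta$. Thus (b) implies (c).

Assume (b) and fix $\delta=2\eta>0$. Choose an $\eta$-interleaving $f,g$ between $M$ and some $N=I(\Gamma)$. Let $N(n)$ be the sum of those summands having no coordinate in the real interval $(-\infty,-n]$. For (T1), let $E_n\subset M^i_t$ be the preimage under $f$ of $N(n)^i_{t+\eta}$, and choose $s_n<t$ with $s_n+\eta\leq-n$. If $v\in E_n\cap M^i_{s_n,t}$, then $f(v)$ involves only summands of $N(n)$ born no later than $-n$. These are born at $-\infty$, so $f(v)\in N^i_{-\infty,t+\eta}$ and $gf(v)\in M^i_{-\infty,t+\delta}$.

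For (T2), let $V_n\subset V$ correspond to $N(n)$, let $s_n=-n-\eta$, and let $F',G'$ be the filtrations of $V$ given by $N$. An element of $V_n\cap(F_{s_n}+G_t)$ lies in $F'_{-n}+G'_{t+\eta}$. So it involves only summands with $a=-\infty$ or $b\leq t+\eta$, and it lies in $F'_{-\infty}+G'_{t+\eta}\subset F_{-\infty}+G_{t+\delta}$. The other inclusion is symmetric. Thus (b) implies (a).

Now assume (a) and fix $\delta>0$. We show that $M^{(\delta)}$ is $\delta$-interleaved with a decomposable module, which gives (b). Rescale so that $\delta=1$, and restrict $M$ to integer indices. We may take each sequence $s_n$ in Definition \ref{tamedef} to be a decreasing sequence of integers.

\emph{Step 1: splitting off $V$.} By (T1) at $t=\infty$ and Corollary \ref{single}, $V$ has a basis adapted to $F$. Lift each basis vector of label $a<\infty$ to $M^1_a$. This defines a section of the surjection of persistence modules $M^1_t\to F_t$. Do the same for $G$. It follows that
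\[ M\cong K^1\oplus K^2\oplus(F,G,V), \]
where $K^i_t=\ker(M^i_t\to V)$ and $(F,G,V)$ is the cospan module $F_t\to V\leftarrow G_t$.

\emph{Step 2: classes that never die.} Let $K=K^i$ and $P_t=\ker(K_t\to K_{\omega})$. Any preimage in $M^i_s$ of an element of $K_t$ lies in $K_s$, for $-\infty\leq s\leq t\leq\omega$, and the same is true of $P$. So $K$ and $P$ inherit (T1). Repeating Step 1 with $K_{\omega}$ in place of $V$ shows that $K$ is the direct sum of $P$ and of modules $I(a,\infty)$ with $(a,\infty)\in\Omega^i$.

\emph{Step 3: classes that die.} For $t\in\Z$, take $E_n$ and $s_n$ from (T1) for $P_t$, and put
\[ \Sigma_t=\sum_nE_n\cap P_{s_n,t},\qquad S_t=\ker(P_t\to P_{t+1}),\qquad R_t=\Sigma_t\cap S_t. \]
By Lemma \ref{saturate} and (T1), $P_{-\infty,t}\subset\Sigma_t\subset P_{-\infty,t}+S_t$. Hence $\Sigma_t=P_{-\infty,t}+R_t$. The $R_t$ form a submodule whose one-step structure maps vanish, so $\bar{P}=P/R$ is $1$-interleaved with $P$. Let $\pi\co P\to\bar{P}$ be the projection. Lemma \ref{saturate} gives
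\[ \pi(E_n)\cap\pi(P_{s_n,t})\subset\pi(\Sigma_t)=\pi(P_{-\infty,t}). \]
By Corollary \ref{single}, the space $\bar{S}_t=\ker(\bar{P}_t\to\bar{P}_{t+1})$ has a basis adapted to the subspaces $\bar{S}_t\cap\pi(P_{a,t})$, $-\infty\leq a\leq t$. Lifting a basis vector of label $a$ to $P_a$ defines a morphism $I(a,t+1)\to\bar{P}$. Let $\Phi$ be the sum of these morphisms over all basis vectors and all $t$.

We claim that $\Phi$ is an isomorphism. Push a nonzero element of its domain forward to the last index $t$ at which it is nonzero. There it is a nontrivial combination of generators of summands $I(a,t+1)$, and $\Phi$ sends these generators to distinct basis vectors of $\bar{S}_t$. So $\Phi$ is injective. Next let $0\neq v\in\bar{P}_s$, and let $t$ be the last index at which its image is nonzero. That image lies in $\bar{S}_t\cap\pi(P_{s,t})$, so it is a combination of basis vectors of label at most $s$. Hence $v$ differs from an element of the image of $\Phi$ by an element that vanishes in $\bar{P}_t$. By induction on $t-s$, $\Phi$ is surjective.

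\emph{Step 4: the module $(F,G,V)$.} By intersecting exhaustions termwise and decreasing the $s_n$, we may use the same $V_n$ and $s_n$ in (T2) and in both instances of (T1) at $t=\infty$. For $t\in\Z$ put
\[ \Theta_t=\sum_nV_n\cap(F_{s_n}+G_t),\qquad G'_t=\Theta_t\cap G_{t+1}, \]
and put $G'_{\pm\infty}=G_{\pm\infty}$. By Lemma \ref{saturate} and (T2), $F_{-\infty}+G_t\subset\Theta_t\subset F_{-\infty}+G_{t+1}$. Hence $G_t\subset G'_t\subset G_{t+1}$ and $\Theta_t=F_{-\infty}+G'_t$. Lemma \ref{saturate} now yields
\[ V_n\cap(F_{s_n}+B)\subset F_{-\infty}+B \]
for $B=G'_t$ with $t\in\Z$. The same inclusion holds for $B=G_{-\infty}$ by (T2), for $B=0$ by (T1), and trivially for $B=V$. Define $F'$ symmetrically. Since $F'_{s_n-1}\subset F_{s_n}$ and $G'_{s_n-1}\subset G_{s_n}$, the pair $F',G'$ satisfies (\ref{hyp}) with $s_n-1$ in place of $s_n$. An adapted basis, given by Proposition \ref{twofilt}, exhibits $(F',G',V)$ as $I(\Gamma)$ with $\Gamma$ in $\Omega^0$. The identity of $V$ is a $1$-interleaving between this module and $(F,G,V)$.

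The direct sum of these interleavings completes the proof.
\end{proof}

\begin{cor}\label{oneparam}
An $\R$-indexed persistence module is at interleaving distance zero from a direct sum of interval modules if and only if it satisfies (T1) for all $\delta>0$ and all $t\in\R\cup\{\omega\}$. In particular this is so for every module that vanishes for $t\ll0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{kulikov} with $M^2=0$ and $V=0$. Making all the intervals of a direct sum half-open, and discarding singletons, moves it by distance zero.
\end{proof}

\section{From cospan modules back to filtered cospans}\label{chainsect}

\subsection{Background}\label{recall}

We use the following facts from \cite{U}, in the notation of Section \ref{basics}.
\begin{itemize}
\item[(U1)] \cite[Theorem 1.5]{U}. Suppose the $\alpha^i$ are filtered homotopy equivalences, $\alpha$ is a homotopy equivalence, and $\phi^i\alpha^i$ is homotopic to $\alpha\psi^i$. Then $\cC\cong\cX$.
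\item[(U2)] \cite[(2.4)]{U}. If $H^i\co C^i_*\to X^i_{*+1}$ are filtered maps with $\phi^iH^i=0$, then $(\partial H^1+H^1\partial,\partial H^2+H^2\partial,0,0,0)$ represents the zero morphism. In any tuple representing zero, the $\alpha^i$ are filtered nullhomotopic.
\item[(U3)] \cite[Section 6.2 and Proposition 8.3]{U}. The functor $H_0\circ\cF$ commutes with the flows, so $d_{\M}\leq\dint$. Each complex $\cF(\cC)(v)$ is a shifted mapping cone, either of a map $C^1_{\leq s}\oplus C^2_{\leq t}\to D$ or of an inclusion $C^i_{\leq s}\to C^i_{\leq t}$, with $s,t\in[-\infty,\infty)$. A morphism acts on these cones by triangular matrices whose diagonal entries are restrictions of $\alpha^1,\alpha^2,\alpha$.
\item[(U4)] \cite[Sections 6.2--6.4 and 8.1.2]{U}. Let $T$ be the glide reflection of $\M$. The values of $H_0\cF(\cC)$ at the points
\[ T^{-k}(-\Lambda,\varphi(t)),\qquad T^{-k}(\varphi(-t),\Lambda),\qquad T^{-k}(-\Lambda,\Lambda) \]
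are naturally $H_k(C^1_{\leq t})$, $H_k(C^2_{\leq t})$ and $H_k(D)$. The structure maps between them are induced by inclusions and by the $\psi^i$. The time-$\ep$ flow on $\M$ replaces $t$ by $t+\ep$ and fixes the third point.
\end{itemize}

Put $d_H(\cC,\cX)=\sup_kd_I(H_k(\cC),H_k(\cX))$. By (U4), an interleaving of $\M$-indexed modules restricts to an interleaving of each $H_k$. Together with (U3), this gives
\begin{equation}\label{easy}
d_H\leq d_{\M}\leq\dint.
\end{equation}

\subsection{Telescopes}

Let $M$ be a $\Z$-graded, $\delta$-discrete cospan module, and let $\tau\co M^i_a\to M^i_{a+\delta}$ denote its structure maps. We define a free cospan $\cQ(M)=(Q^1\to V\leftarrow Q^2)$, in which $V$ has zero differential. The complex $Q^i$ is the orthogonal sum of two copies of $\bigoplus_{a\in\delta\Z}M^i_a$. For $v\in M^i_a$ of degree $k$, the first copy contains an element $[v]$ of degree $k$ and level $a$, and the second contains an element $hv$ of degree $k+1$ and level $a+\delta$. Put
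\[ \partial[v]=0,\qquad\partial(hv)=[\tau v]-[v]. \]
The map $Q^i\to V$ sends $[v]$ to the image of $v$ and sends $hv$ to $0$. The differential is injective on the second copy, as one sees by looking at the smallest index $a$ that occurs in a chain. Its cokernel at level $t\in\delta\Z$ is $M^i_t$. So $H_*(\cQ(M))=M$.

\begin{lemma}\label{telint}
If $M$ and $N$ are $\ep$-interleaved in each degree, with $\ep=m\delta$ and $m\in\Z$, then $\cQ(M)$ and $\cQ(N)$ are $\ep$-interleaved.
\end{lemma}

\begin{proof}
An interleaving map $f$ acts by $[v]\mapsto[fv]$, by $hv\mapsto hfv$, and on $V$. This defines a morphism $\cQ(M)\to\mathcal{T}_{\ep}\cQ(N)$ with $K^1=K^2=0$. The two composites have the form $(\tau^{2m},\tau^{2m},1,0,0)$. Regard $h$ as the operator $[v]\mapsto hv$, $hv\mapsto0$, so that $\partial h+h\partial=\tau-1$. Then $H=h(1+\tau+\cdots+\tau^{2m-1})$ satisfies $\partial H+H\partial=\tau^{2m}-1$. It raises levels by at most $2\ep$, and its composite with the map to $V$ is zero. By (U2), each composite equals the morphism $(1,1,1,0,0)$, as required.
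\end{proof}

\begin{lemma}\label{compare}
Let $\cC$ be a filtered cospan whose nonzero elements have levels in $\delta\Z$, and let $M=H_*(\cC)$. Then $H_0\cF(\cQ(M))\cong H_0\cF(\cC)$. If $\cC$ is free, then $\cQ(M)\cong\cC$.
\end{lemma}

\begin{proof}
Choose graded linear maps $z_a\co M^i_a\to C^i_{\leq a}$ that send each class to a cycle representing it. Choose linear maps $w_a\co M^i_a\to C^i_{\leq a+\delta}$ of degree one with $\partial w_a=z_{a+\delta}\tau-z_a$. Define $\alpha^i[v]=z_av$ and $\alpha^i(hv)=w_av$. Then $\alpha^i\co Q^i\to C^i$ is a filtered chain map, and it induces the identity of $M^i_t$ for each $t$. A linear choice of representing cycles likewise gives a homotopy equivalence $\alpha\co V\to D$. The two resulting maps $Q^i\to D$ agree on homology, so they are homotopic, $\kappa$ being a field. We have thus defined a morphism $\cQ(M)\to\cC$. By (U3) and the five lemma it induces an isomorphism under $H_0\circ\cF$.

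Suppose that $\cC$ is free, and let $A$ be the mapping cone of $\alpha^i$. Each $A_{\leq t}$ is acyclic, and each $A_k$ has an orthogonal basis with levels in $\delta\Z$. Let $Z_k\subset A_k$ be the space of cycles. Exhaust it by its intersections with the spans of the basis vectors of level greater than $-n\delta$. Corollary \ref{single} then gives an orthogonal basis of $Z_k$. For each element of this basis choose a primitive of the same level. This defines a filtered map $\sigma\co Z_k\to A_{k+1}$ with $\partial\sigma=1$, and $\sigma(1-\sigma\partial)$ is a filtered contraction of $A$. A filtered chain map whose cone is filtered contractible is a filtered homotopy equivalence, so (U1) applies.
\end{proof}

\begin{theorem}\label{formal}
For all filtered cospans, $d_{\M}(\cC,\cX)=d_H(\cC,\cX)$. If $\cC$ and $\cX$ are approximately free, then also $\dint(\cC,\cX)=d_H(\cC,\cX)$. Conversely, if $d_{\M}(\cC,\cX)=\dint(\cC,\cX)$ for all free $\cX$, then $\cC$ is approximately free.
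\end{theorem}

\begin{proof}
Let $\cC^{(\delta)}$ be obtained from $\cC$ by rounding all levels up to $\delta\Z$. The identity maps $\delta$-interleave it with $\cC$. Its homology is $H_*(\cC)^{(\delta)}$, and it is free if $\cC$ is. Put $\cQ_{\delta}(\cC)=\cQ(H_*(\cC)^{(\delta)})$. By Lemma \ref{compare},
\begin{equation}\label{near}
d_{\M}(\cC,\cQ_{\delta}(\cC))\leq\delta,\qquad\text{and}\qquad\dint(\cC,\cQ_{\delta}(\cC))\leq\delta\ \text{ if $\cC$ is free.}
\end{equation}
Suppose that $d_H(\cC,\cX)<\ep$. There is $\ep'\in\delta\Z$ with $\ep'\leq\ep+3\delta$ such that $H_k(\cC)^{(\delta)}$ and $H_k(\cX)^{(\delta)}$ are $\ep'$-interleaved for every $k$. Lemma \ref{telint} gives $\dint(\cQ_{\delta}(\cC),\cQ_{\delta}(\cX))\leq\ep+3\delta$. Combining this with (\ref{near}) and letting $\delta\to0$, we find that $d_{\M}\leq d_H$ always, and that $\dint\leq d_H$ on free cospans. By (\ref{easy}) these are equalities. Since $d_H\leq\dint$, the second equality passes to $\dint$-limits.

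For the converse, take $\cX=\cQ_{\delta}(\cC)$ and use the first part of (\ref{near}).
\end{proof}

Approximate freeness is automatic if each $C^i_k$ has countable dimension or has levels bounded below, because Corollary \ref{single} then shows that every $\cC^{(\delta)}$ is free.

\section{The isometry theorem}\label{proofsect}

\begin{proof}[Proof of Theorem \ref{main}]
The bottleneck distance on $\hM$ is the supremum of the bottleneck distances in the individual degrees. So Theorem \ref{stab}(ii) gives $d_B(\cD(\cE(\Gamma)),\Gamma)=0$, and Theorem \ref{stab}(i) together with (\ref{easy}) gives (\ref{chain}). If $\cC$ and $\cX$ are $\sigma$-tame, then Theorem \ref{kulikov}(c) and Theorem \ref{stab}(iii) give $d_H(\cC,\cX)=d_B(\cD(\cC),\cD(\cX))$. Both equality statements now follow from Theorem \ref{formal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Each $\cE(\Gamma)$ is free and has decomposable homology. If (a) holds, then $d_H(\cC,\cE(\cD(\cC)))=0$ by Theorem \ref{kulikov}, and (b) follows from Theorem \ref{formal}. If (b) holds, put $\Gamma=\cD(\cC)$. Theorems \ref{formal} and \ref{stab}(iii) give
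\[ \dint(\cC,\cE(\Gamma'))=\dint(\cE(\Gamma),\cE(\Gamma'))=d_B(\Gamma,\Gamma'), \]
which is (c). If (c) holds, then taking $\Gamma'=\Gamma$ gives $\dint(\cC,\cE(\Gamma))=0$. So $\cC$ is approximately free, and it is $\sigma$-tame by (\ref{easy}) and Theorem \ref{kulikov}. The version for $d_{\M}$ has the same proof, since $d_{\M}=d_H$ for all cospans.

Finally, $\cC$ and $\cE(\Gamma)$ have interleaved homology modules, so the inverse limits of these modules are isomorphic. For $\cE(\Gamma)$ the limits all vanish exactly when no point of $\Gamma$ has a coordinate equal to $-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{functions}]
Both cospans are free, so the displayed relations follow from Theorem \ref{main} and \cite[Example 8.2]{U}, which gives the last inequality. For the rest, it suffices to show that the homology modules of $\mathcal{S}(f)$ have the following property: for each $i$ and each real $t$, the map $M^i_s\to M^i_t$ is zero for $s\ll0$. Indeed, the inverse limits then vanish and (\ref{ml}) holds, so Theorems \ref{main} and \ref{sharp} apply. By symmetry we take $i=1$.

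If $f$ is bounded away from $-\Lambda$, then $M^1_s=0$ for $s\ll0$. This covers the case in which $\X$ is compact and $\partial^-\X$ is empty. Otherwise $\X$ is compact and there is a strong deformation retraction $r\co U\times[0,1]\to U$ of an open set $U$ onto $\partial^-\X$. The points of $U$ whose tracks under $r$ stay in $\{f<\varphi(t)\}$ form an open set containing $\partial^-\X$. By compactness, this set contains $\{f\leq\varphi(s)\}$ for $s\ll0$. For such $s$, the inclusion of pairs
\[ (\{f\leq\varphi(s)\},\partial^-\X)\to(\{f\leq\varphi(t)\},\partial^-\X) \]
is homotopic to a map into $\partial^-\X$, and so it induces zero on homology.
\end{proof}

\section{Examples}\label{exsect}

The first two examples are free but not $\sigma$-tame, and the third is $\sigma$-tame but not approximately free. By Theorem \ref{sharp}, each of them violates the isometry theorem, whichever multiset in $\hM$ is chosen as its diagram.

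\begin{ex}
Let $\X=[0,\infty)$ and $f(x)=\varphi(x\sin x)$, and let $M=H_0(\mathcal{S}(f))$. Then $V=\kappa$, and $F_s=V$ for every real $s$. Each component of a set $\{x\sin x\leq t\}$ is compact. A nonzero element of $M^1_t$ involves finitely many components, so it does not lie in $M^1_{s,t}$ for $s\ll0$. Hence $M^1_{-\infty}=0$ and $F_{-\infty}=0$. Condition (T1) at $t=\infty$ would now force every $E_n$ to be zero, so it fails.

In the proof of Theorem \ref{kulikov}, this instance of (T1) followed from an interleaving of any size with a decomposable module. Thus $\dint(\mathcal{S}(f),\cE(\Gamma))=\infty$ for every $\Gamma$.

For a compact example, let $\X'$ be the closure in $[0,1]\times[-\Lambda,\Lambda]$ of the curve $\{((1+x)^{-1},f(x))\mid x\geq0\}$, and use the second coordinate as the function. The added segment $\{0\}\times[-\Lambda,\Lambda]$ is a separate path component and contributes nothing to the relative groups $H_0$, so the module $M$ is unchanged. The hypothesis on $\partial^{\pm}\X$ in Corollary \ref{functions} therefore cannot simply be omitted.
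\end{ex}

\begin{ex}
Let $C^1=C^2=D=\kappa[x]$, placed in degree zero, with $\psi^1=\psi^2=1$. On $C^1$, let the level of a nonzero polynomial be minus its order of vanishing at $0$. On $C^2$, let the level of a nonzero polynomial $p$ be $-1$ if $p(1)=0$, and $0$ otherwise. This cospan is free, each of the two persistence modules is a direct sum of intervals, and (T1) holds via exhaustions by degree. However, $F_{-n}+G_{-1}=\kappa[x]$ for all $n$, since $x^n$ and $x-1$ are coprime, while $F_{-\infty}+G_{-1+\delta}=(x-1)\kappa[x]$ for $\delta<1$. So (T2) fails. Thus $\sigma$-tameness cannot be checked on the two filtrations separately.
\end{ex}

\begin{ex}
Let $C^1_0=\kappa[[x]]$, with level equal to minus the order of vanishing. Let $C^1_1$ have an orthogonal basis consisting of one element $[p]$ of level $\ell(p)$ for each nonzero power series $p$, with $\partial[p]=p$. Let $C^1_2$ be the kernel of this map, with the induced levels. Take $C^2=D=0$. Every $C^1_{\leq t}$ is acyclic, so the resulting cospan $\cC$ is $\sigma$-tame, $\cD(\cC)$ is empty, and $H_0\cF(\cC)=0$.

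Nevertheless $\dint(\cC,0)=\infty$. By (U2), an $\ep$-interleaving with $0$ would give a linear section $\sigma\co C^1_0\to C^1_1$ of $\partial$ that raises levels by at most $2\ep$. Let $E_n$ be the preimage under $\sigma$ of the span of the $[p]$ with $\ell(p)>-n$. The $E_n$ exhaust $\kappa[[x]]$, and every nonzero element of $E_n$ has level greater than $-n-2\ep$. So each $E_n$ is uniformly discrete in the $x$-adic metric, hence closed and nowhere dense. As $\kappa[[x]]$ is complete, this contradicts the Baire category theorem. By Theorem \ref{formal}, $\cC$ is not approximately free.
\end{ex}

\end{document}
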